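\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Fermi Surface Criterion and Sum Rule for Dipole Transitions\\
in Vortices of Type II Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absorption of long wavelength radiation by the core of a clean,
unpinned vortex is calculated for a nodeless superconductor with any
closed, uncompensated Fermi surface. The gap is self consistent and free
to deform. Weak coupling and a temperature small compared with the gap
$\Delta_0$ are assumed. Dipole transitions are absent if and only if the
Fermi velocities on all sheets are those of parabolic bands with one
common mass tensor. In every other case the core absorbs at frequencies
of order $\Delta_0^2/E_F$. The first moment of its circular dichroism is
given by an area constructed from the Fermi surface, and does not depend
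on the gap, the core profile or the temperature. Closed forms are
obtained for a warped Fermi surface and for two bands. For one circular
sheet at zero temperature the dipole transition is the translation of
the vortex, and the vortex has no resonance at the transition frequency.
\end{abstract}

\maketitle

A vortex binds a ladder of quasiparticle levels with spacing
$\omega_0\sim\Delta_0^2/E_F$ \cite{CDM}. If the gap is held fixed, light
of one circular polarization drives a strong transition between
neighbouring levels \cite{JS,ZZD}. Hsu \cite{HSU} showed that the gap
equation hides this transition, and derived an equation of motion in
which the vortex resonates at $\omega_0$ instead. He took a parabolic
band and a rigid core. For such a band the absence of absorption
follows from Kohn's theorem \cite{KOHN,DH}. The kinetic theory of a
rigidly moving core gives forces and masses with poles at the level
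spacing or its multiples \cite{KK,STONE,KV,KOPNIN}. Koulakov and Larkin
\cite{KL} calculated the absorption restored by individual impurities.
The rigid core assumption has been removed numerically, by Eschrig,
Sauls and Rainer \cite{ESR} for overlapping levels and by Atkinson and
MacDonald \cite{AM} for a clean vortex lattice in a nearly parabolic
band. The latter found no pole at the transition frequency. Recently
R\~o\~om {\it et al.} \cite{ROOM} reported core resonances in the
terahertz Faraday rotation of FeTe$_{1-x}$Se$_x$, which has both electron
and hole pockets. Kohn's theorem does not apply to such band
structures. To our knowledge it has not been determined when the core
of a free vortex absorbs in their presence, or how strongly. We answer
both questions here, without assuming a rigid core.

We set $\hbar=c=k_B=1$. A uniform vector potential in the plane enters
through ${\bf p}(t)=-e{\bf A}(t)$, so that $\dot{\bf p}=e{\bf E}$. The
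Bogoliubov--de Gennes Hamiltonian is
\begin{equation}
h=\begin{pmatrix}\zeta({\bf k}+{\bf p})&\Delta\\
\Delta^\dagger&-\zeta({\bf k}-{\bf p})\end{pmatrix},
\qquad {\bf k}=-i\nabla ,
\label{BDG}
\end{equation}
where $\zeta$ is the band energy measured from the Fermi level. The term
linear in the field is ${\bf p}\cdot{\bf v}({\bf k})$ times the unit
matrix, with ${\bf v}=\partial\zeta/\partial{\bf k}$. The density matrix
obeys $i\dot\rho=[h,\rho]$, and the gap equation gives $\Delta$ in terms
of $\rho$ at each instant. Any translation invariant interaction which
produces a nodeless, even parity singlet gap is allowed.

Each sheet of the Fermi surface is a smooth closed curve with
${\bf v}\neq0$, and has its own block of the form (\ref{BDG}). The blocks
are coupled by the gap equation, and the band structure has inversion
symmetry. A straight vortex in a stack of layers is included by counting
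the section at each $k_z$ as a separate sheet. As in Ref.~\cite{HSU} we
omit pinning, Fermi liquid corrections and the magnetic field inside the
core. We assume $k_F\xi\gg1$, where $\xi=v_F/\Delta_0$, and
$T\ll\Delta_0$. The ratio $T/\omega_0$ is arbitrary. The vortex density
$n_v=|e|B/\pi$ is low enough that the cyclotron frequency is far below
the core frequencies. The equilibrium gap winds as $e^{-i\phi}$ and is
odd under inversion. We assume that the vortex is stable, meaning that
it is a nondegenerate local minimum of the free energy apart from
translations and the overall phase. Its profile is otherwise arbitrary,
and may include the Kramer--Pesch contraction \cite{KP}.

Let $\ell$ be arc length on the Fermi surface, $\hat{\bf n}={\bf v}/v$,
and $d{\bf k}=\hat{\bf z}\times\hat{\bf n}\,d\ell$. Electron pockets are
thus traversed counterclockwise and hole pockets clockwise. With $\oint$
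including a sum over sheets, define
\begin{equation}
A_k=\oint k_x\,dk_y,\qquad A_v=\oint v_x\,dv_y,\qquad
D_{ab}=\oint v_a\hat n_b\,d\ell .
\label{AREAS}
\end{equation}
The net carrier density is $n=A_k/2\pi^2$, which we take to be nonzero.
The symmetric, positive tensor $D/2\pi^2$ gives the supercurrent,
${\bf j}_S=eD{\bf p}/2\pi^2$. Now remove from the velocity its part linear
in the momentum,
\begin{equation}
{\bf w}={\bf v}-M{\bf k},\qquad M=D/A_k .
\label{W}
\end{equation}
The divergence theorem gives $\oint k_a\hat n_b\,d\ell=A_k\delta_{ab}$.
Hence $M$ is the unique matrix for which
\begin{equation}
\oint w_a\,dk_b=0\qquad\hbox{for all }a,b .
\label{ORTHO}
\end{equation}
The cross terms between ${\bf w}$ and $M{\bf k}$ then drop out of $A_v$,
and the signed area traced by ${\bf w}$ is
\begin{equation}
A_w\equiv\oint w_x\,dw_y=A_v-\frac{\det D}{A_k}.
\label{AW}
\end{equation}

The calculation has four steps. We pass to a moving frame, in which only
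${\bf w}$ drives the quasiparticles. We eliminate the transitions of
energy $\sim\Delta_0$, which leaves a finite matrix problem for the core.
We evaluate one commutator in the space of core states. Finally we take
moments of the absorption, and find that the unknown stiffness of the
core cancels from the first moment. Expansions in $1/k_F\xi$ enter only
in the second and third steps. The treatment of stability and zero modes
follows Thouless's formulation of the random phase approximation
\cite{THOULESS}. Subtracting the momentum from a current is familiar
from the centre of mass correction in nuclei and from the theory of
normal transport \cite{DGH}.

Write $\rho=e^{-i{\bf k}\cdot{\bf X}}\rho'e^{i{\bf k}\cdot{\bf X}}$ with
${\bf X}={\bf X}(t)$. The gap equation is covariant under translations,
so $\rho'$ obeys the original equations with $-\dot{\bf X}\cdot{\bf k}$
added to $h$. Choose
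\begin{equation}
\dot{\bf X}=M{\bf p}=\frac{{\bf j}_S}{ne}.
\label{DRIFT}
\end{equation}
The perturbation in the moving frame is then ${\bf p}\cdot{\bf w}$. A
translation costs no energy, so the mean power absorbed per vortex is the
time average of $e{\bf E}\cdot{\rm Tr}({\bf w}\rho')$. We need only the
response of ${\bf w}$ to itself.

Let $\epsilon_\mu$ be the eigenvalues of the equilibrium Hamiltonian
$h_0$ and $f_\mu$ their Fermi occupations. For matrices in this basis
define
\begin{equation}
r_{\mu\nu}=\frac{f_\nu-f_\mu}{\epsilon_\mu-\epsilon_\nu},\qquad
(a,b)=\sum_{\mu\nu}r_{\mu\nu}\,a^*_{\mu\nu}b_{\mu\nu},\qquad
La=[h_0,a].
\end{equation}
At equal energies $r=-\partial f/\partial\epsilon$, and pairs with $r=0$
are omitted. The scalar product is positive, and $L$, which multiplies by
$\epsilon_\mu-\epsilon_\nu$, is Hermitian. Put
$\delta\rho'_{\mu\nu}=r_{\mu\nu}\varphi_{\mu\nu}$, so that
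${\rm Tr}(a^\dagger\delta\rho')=(a,\varphi)$. The linearized equation of
motion is $i\dot\varphi=L(\varphi+\delta h)$. The gap equation contributes
a term $-V\varphi$ to $\delta h$. Here $V$ is Hermitian, because
$-\frac12(\varphi,V\varphi)$ is the second order change in the interaction
energy, and $V\ge0$ if the interaction is purely attractive. Therefore
\begin{equation}
i\dot\varphi=L\,(K\varphi+{\bf p}\cdot{\bf w}),\qquad K=1-V .
\label{RPA}
\end{equation}
The form $\frac12(\varphi,K\varphi)$ is the second variation of the free
energy, so stability means $K\ge0$. Displacing the vortex by ${\bf Y}$
gives $\delta\rho'=-i[{\bf Y}\cdot{\bf k},\rho_0]$ and
$\delta h=-i[{\bf Y}\cdot{\bf k},h_0]$, that is
\begin{equation}
\varphi=-iL({\bf Y}\cdot{\bf k})=-\delta h,\qquad KLk_x=KLk_y=0 .
\label{ZERO}
\end{equation}
The operation $\psi({\bf r})\to\sigma^z\psi(-{\bf r})$, together with any
exchange of sheets under inversion, commutes with $h_0$. The drive is odd
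under it and a change of overall phase is even. We work in the odd sector,
where (\ref{ZERO}) gives the only zero modes of $K$.

Choose an energy $\epsilon_c$ which is a small fixed fraction of
$\Delta_0$, with $\omega_0,T\ll\epsilon_c$. Call a pair $\mu\nu$ slow
($s$) if both levels lie between $-\epsilon_c$ and $\epsilon_c$. Any other
pair either has $|\epsilon_\mu-\epsilon_\nu|>\epsilon_c/2$, and is called
fast ($f$), or has a weight of order $e^{-\epsilon_c/2T}$ or less, and is
dropped. At frequency $\omega$ the fast rows of (\ref{RPA}) are
\begin{equation}
(K_{ff}-\omega L^{-1})\,\varphi_f=-K_{fs}\varphi_s-{\bf p}\cdot{\bf w}_f .
\label{FAST}
\end{equation}
For $\omega\sim\omega_0$ the term $\omega L^{-1}$ is of order $1/k_F\xi$.
The term ${\bf w}_f$ is also small, because ${\bf w}$ commutes with the
kinetic energy. Indeed $|L{\bf w}|\sim|\nabla\Delta|\,v_F/k_F$, and with
the density of states $N_0\sim k_F/v_F$ we have, up to logarithms,
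\begin{equation}
({\bf w}_f,{\bf w}_f)\sim\frac{N_0v_F^2}{k_F^2\Delta_0^2}
\int d^2r\,|\nabla\Delta|^2\sim\frac{v_F}{k_F}.
\end{equation}
This is $(k_F\xi)^{-2}$ times the natural scale $v_F^2/\omega_0$ of the
slow part.

The region far from the core needs separate attention, since the phase
$\theta$ is soft there. In the odd sector $\delta\theta$ falls off at
least as $1/r$. Its gradient energy converges at $r\sim\xi$, and
retardation changes that energy by a fraction of order
$(\omega\xi/v_F)^2$, again up to a logarithm. The drive could couple to it
through the conditionally convergent integral
$\int d^2r\,\nabla\delta\theta$, which would not be small. However, a
phase gradient $\partial_b\theta$ induces a density of $w_a$ proportional
to $\oint w_a\hat n_b\,d\ell$, and this vanishes by (\ref{ORTHO}).
Screening of charge does not enter at this order, because the core states
have equal electron and hole weights.

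We may therefore put $\varphi_f=-K_{ff}^{-1}K_{fs}\varphi_s$. Dropping the
subscript $s$,
\begin{equation}
i\dot\varphi=L\,(H\varphi+{\bf p}\cdot{\bf w}),\qquad
H=K_{ss}-K_{sf}K_{ff}^{-1}K_{fs}.
\label{CORE}
\end{equation}
The finite matrix $H$ contains every deformation of the gap. Since
$(\varphi,H\varphi)$ is the minimum of the form $K$ over the fast
components, $H\ge0$ and its kernel is spanned by $Lk_x$ and $Lk_y$. Let
$\kappa$ be its largest eigenvalue, a number of order one. For a purely
attractive interaction $H\le K_{ss}\le1$, so $\kappa\le1$. Nothing else
about $H$ will be needed.

We now evaluate $(a,Lb)$ for two smooth functions of ${\bf k}$. To leading
order in $1/k_F\xi$ each straight trajectory near the centre carries one
bound state of low energy, and a core level is a superposition of these
\cite{CDM,STONE},
\begin{equation}
\psi({\bf r})=\oint d\ell\;c(\ell)\,e^{i{\bf k}(\ell)\cdot{\bf r}}\,
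\chi_\ell(\hat{\bf n}\cdot{\bf r}).
\end{equation}
Here $\chi_\ell$ is the normalized bound state on the trajectory through
the centre. The Fourier transform of $\psi$ lies within $1/\xi$ of the
Fermi surface, so $a({\bf k})$ acts on $c(\ell)$ by multiplication. It
connects levels a few $\omega_0$ apart, and only levels near zero energy
contribute to $(a,Lb)$.

For $c=e^{iq\ell}$ the stationary phase condition gives the impact
parameter ${\bf r}\cdot(\hat{\bf z}\times\hat{\bf n})=-q$. With our winding
and orientation the bound state energy passes from negative to positive
values as $q$ increases, on electron and hole sheets alike. This net
crossing does not depend on the core profile \cite{VOLOVIK}. The occupation
operator $F=f(h_0)$, acting on the functions $c(\ell)$, is thus $1$ at large
negative $q$ and $0$ at large positive $q$. It differs from the projector
$F_0$ on $q<0$ by an operator of finite trace norm. By the definition of
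$r_{\mu\nu}$,
\begin{equation}
(a,Lb)=\sum_{\mu\nu}(f_\nu-f_\mu)\,a^*_{\mu\nu}b_{\mu\nu}
={\rm Tr}\,a^\dagger[b,F].
\end{equation}
Replacing $F$ by $F_0$ changes this by ${\rm Tr}\,[a^\dagger,b](F-F_0)$,
which is zero since multiplication operators commute. Expand $a$ and $b$ in
Fourier harmonics around each sheet. The harmonic $m>0$ lifts exactly $m$
states out of the filled sea $F_0$, and the harmonic $-m$ contributes with
the opposite sign. Hence
\begin{equation}
(a,Lb)=\sum_{\rm sheets}\sum_m m\,a_m^*b_m=\frac1{2\pi i}\oint a^*\,db .
\label{ANOMALY}
\end{equation}
This is the anomalous commutator of chiral fermions in one dimension
\cite{ML}, with the Fermi curve playing the part of space. The level
energies and the temperature have disappeared from it.

Equations (\ref{ORTHO}) and (\ref{ANOMALY}) give $(Lk_b,w_a)=0$. It follows
from (\ref{CORE}) that the momentum $({\bf k},\varphi)$ is conserved. A
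displacement (\ref{ZERO}) would change it, because
$(k_x,Lk_y)=A_k/2\pi i\neq0$. Thus the centre of the vortex, defined by its
momentum, obeys (\ref{DRIFT}) with no inertial term. It also follows that
${\bf w}$ lies in the space $R$ orthogonal to the kernel of $H$, on which
$H$ is invertible. For the polarizations
$(\hat{\bf x}\pm i\hat{\bf y})/\sqrt2$ put
\begin{equation}
w_\pm=\frac{w_x\pm iw_y}{\sqrt2},\qquad \eta_\pm=H^{-1/2}w_\pm,\qquad
\Omega=H^{1/2}LH^{1/2}.
\end{equation}
With $u=H^{1/2}\varphi$ and a drive $p\,e^{-i\omega t}$, equation
(\ref{CORE}) becomes $\omega u=\Omega(u+p\,\eta_\pm)$. The induced current
per vortex is $e(w_\pm,\varphi)=e(\eta_\pm,u)$, and $p=ieE/\omega$. The
matrix $\Omega$ is Hermitian, so for $\omega\neq0$
\begin{equation}
{\rm Re}\,\sigma_\pm(\omega)=\pi e^2n_v\,
\bigl(\eta_\pm,\delta(\omega-\Omega)\,\eta_\pm\bigr).
\label{SIGMA}
\end{equation}
The eigenvalues of $\Omega$ are the collective frequencies of the core.
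Since ${\rm Re}\,\sigma_+(-\omega)={\rm Re}\,\sigma_-(\omega)$, the moments
of (\ref{SIGMA}) over both signs of frequency are
\begin{equation}
S_j=\int_{0^+}^{\Lambda}d\omega\;\omega^j\,
{\rm Re}\,[\sigma_++(-1)^j\sigma_-].
\end{equation}
The lower limit excludes the cyclotron resonance. For the moment let
$\Lambda$ lie above the whole spectrum of $\Omega$.

In the first moment $H$ cancels, $(\eta_+,\Omega\eta_+)=(w_+,Lw_+)$, and
(\ref{ANOMALY}) gives $(w_+,Lw_+)=A_w/2\pi$. Restoring $\hbar$, with ${\bf v}$
the Fermi velocity, we obtain the sum rule
\begin{equation}
\boxed{\;\int_{0^+}^{\Lambda}d\omega\;\omega\,{\rm Re}\,[\sigma_+-\sigma_-]
=\frac{e^2n_v}{2\hbar}\left(A_v-\frac{\det D}{A_k}\right).\;}
\label{SUMRULE}
\end{equation}
{\it The right hand side is a property of the normal state Fermi surface.}
A calculation with the gap held fixed has $H=1$ and ${\bf v}$ in place of
${\bf w}$, and gives only the term $A_v$. For a circle the two terms are
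each $\pi v_F^2$, and their cancellation is Hsu's result.

The sum rule alone does not decide whether the core absorbs, because the
two polarizations might cancel. We therefore bound $S_0$ and $S_2$. Let
\begin{equation}
S_j^{(0)}=\pi e^2n_v\sum_{\epsilon_\mu\neq\epsilon_\nu}
r_{\mu\nu}(\epsilon_\mu-\epsilon_\nu)^j\,|(w_+)_{\mu\nu}|^2
\end{equation}
be the golden rule moments of ${\bf w}$ between the static levels. Then
\begin{equation}
S_2\le\kappa\,S_2^{(0)},\qquad S_0\ge S_0^{(0)}/\kappa .
\label{BOUNDS}
\end{equation}
The first inequality follows from
$(\eta_+,\Omega^2\eta_+)=(Lw_+,HLw_+)$. For the second we must remove the
weight at zero frequency. Suppose that $u$ is in $R$ and $\Omega u=0$. Then
$LH^{1/2}u$ is in the kernel of $H$, so
$H^{1/2}u={\bf a}\cdot{\bf k}+g$ with a constant vector ${\bf a}$ and
$Lg=0$. The left side is orthogonal to $Lk_x$ and $Lk_y$, and so is $g$.
Since $A_k\neq0$, this forces ${\bf a}=0$. Conversely each such $g$ lies in
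$R$, and $\Omega H^{-1/2}g=0$. The weight at nonzero frequency is the squared
distance of $\eta_+$ from these null vectors,
\begin{equation}
\frac{S_0}{\pi e^2n_v}=\min_{Lg=0}\bigl(w_+-g,H^{-1}(w_+-g)\bigr)
\ge\frac1\kappa\min_{Lg=0}(w_+-g,w_+-g).
\label{DISTANCE}
\end{equation}
The last minimum removes the terms with $\epsilon_\mu=\epsilon_\nu$, which
proves (\ref{BOUNDS}).

The bound on $S_2$ shows where the absorption lies. Frequencies above
$\Lambda$ contribute at most $S_2/\Lambda$ to $S_1$, and
$S_2^{(0)}\sim e^2n_vv_F^2\omega_0$. We may therefore take any cutoff with
$\omega_0\ll\Lambda\ll\Delta_0$, at the cost of a fraction
$\omega_0/\Lambda$ of the fixed gap strength. This is the range in which
(\ref{CORE}) was derived.

The bound on $S_0$ gives the criterion. For any smooth function $b$ on the
Fermi surface, (\ref{ANOMALY}) and the Schwarz inequality imply
\begin{equation}
\frac{S_0^{(0)}}{\pi e^2n_v}\ge\frac{|(Lb,w_+)|^2}{(Lb,Lb)}
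=\frac{\left|\oint b^*\,dw_+\right|^2}{4\pi^2\,(Lb,Lb)} .
\end{equation}
Take $b=dw_+/d\ell$. The right side is positive, and of the leading order
$1/\omega_0$, unless ${\bf w}$ is constant on each sheet. If ${\bf w}$ is
constant on each sheet then $Lw_+=0$, and (\ref{DISTANCE}) gives $S_0=0$.
{\it Dipole transitions are absent if and only if}
\begin{equation}
{\bf v}=M{\bf k}+{\bf c}_i\quad\hbox{on every sheet }i,
\label{CRITERION}
\end{equation}
{\it with one matrix $M$ and constant vectors ${\bf c}_i$.} By
(\ref{ORTHO}) any matrix that satisfies this must be $D/A_k$. Since
${\bf v}\cdot d{\bf k}=0$, each sheet is then a level curve of
$\frac12{\bf k}\cdot M{\bf k}+{\bf c}_i\cdot{\bf k}$. The sheets are similar,
aligned ellipses, and their velocities are those of parabolic bands with the
common mass tensor $M^{-1}$. The gap and its variation from sheet to sheet
play no part. A single isotropic band qualifies whether or not it is
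parabolic. So does a band with a fixed in-plane mass and any $k_z$
dispersion, although its level spacing depends on $k_z$. A material with both
electrons and holes never qualifies.

There is an independent check on (\ref{SUMRULE}). The high frequency limit of
$\sigma_{xy}$, which underlies the Hall angle sum rule of Drew and Coleman
\cite{DC}, is fixed by the area swept out by the Fermi velocity (compare also
Ong \cite{ONG}). In weak coupling it requires the first moment of the
dichroism, taken over all frequencies, to be $e^2n_vA_v/2$. The drift
(\ref{DRIFT}) corresponds in the laboratory frame to
$\varphi=L({\bf k}\cdot M{\bf p})/\omega$. By (\ref{ANOMALY}) its current has
a pole at zero frequency which contributes $e^2n_vA_k\det M/2$. At finite
vortex density this pole is the cyclotron resonance. Its contribution and
(\ref{SUMRULE}) add up to the required total. For fourfold or sixfold
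symmetry, where $D$ is a scalar, we can write
\begin{equation}
S_1=\frac{e^2D}{2\pi}\,(\omega_H-\omega_c),\qquad
\omega_H=|e|B\,\frac{A_v}{D},\qquad \omega_c=|e|B\,\frac{D}{A_k}.
\end{equation}
The total was known. What (\ref{SUMRULE}) adds is its division: the part
which the cyclotron resonance does not carry is all found in the core, far
below the gap.

Consider now one circular electron sheet at $T=0$, the case of
Ref.~\cite{HSU}. Angular momentum is conserved. The only slow pair with
$\mu-\nu=1$ and $r\neq0$ is $(\frac12,-\frac12)$, and $L(k_x+ik_y)$ is
nonzero on it. Hence $H=0$ in the dipole channel. The transition amplitude
and the displacement of the vortex are the same variable, and no second
variable remains to oscillate at $\omega_0$. This accounts for the missing
pole in Ref.~\cite{AM}.

The conclusion survives if the core relaxes in a time $\tau$ towards
instantaneous equilibrium with the lattice. This adds
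$-(i/\tau)(H\varphi+{\bf p}\cdot{\bf v})$ to the right side of (\ref{CORE}).
Put ${\bf v}_S=M{\bf p}$, ${\bf w}=0$ and
$\varphi=-iL({\bf Y}\cdot{\bf k})$. Then
$L(\dot{\bf Y}\cdot{\bf k})=-(i/\tau)\,{\bf v}_S\cdot{\bf k}$. With
$\omega_0=\epsilon_{1/2}-\epsilon_{-1/2}$ we have $Lk_x=i\omega_0k_y$ and
$Lk_y=-i\omega_0k_x$, so the vortex velocity
${\bf v}_L=\dot{\bf X}+\dot{\bf Y}$ is
\begin{equation}
{\bf v}_L(t)={\bf v}_S(t)+\frac{1}{\omega_0\tau}\,
\hat{\bf z}\times{\bf v}_S(t).
\label{MOTION}
\end{equation}
For a steady current this is the law of Kopnin and Kravtsov \cite{KK}. Here it
holds unchanged for all $\omega\ll\Delta_0$, including $\omega=\omega_0$. It
agrees with Hsu's equation at zero frequency when $\omega_0\tau\gg1$, but it
has no homogeneous solution describing circular motion. A relaxation time is
only a model of scattering between discrete levels \cite{KL}, and we do not use
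it elsewhere.

There are two simple ways to violate (\ref{CRITERION}). The first is warping.
Let an electron sheet have radius $k_0(1+\alpha\cos N\vartheta)$ and radial
velocity $v_0(1+\beta\cos N\vartheta)$, with $N=4$ or $6$. To first order in
$\alpha$ and $\beta$ we have $M=v_0/k_0$ and
$v_x+iv_y=v_0e^{i\vartheta}(1+\beta\cos N\vartheta+iN\alpha\sin N\vartheta)$.
Therefore
\begin{equation}
w_x+iw_y=\frac{v_0}{2}\left\{[\beta+(N-1)\alpha]\,e^{i(N+1)\vartheta}
+[\beta-(N+1)\alpha]\,e^{-i(N-1)\vartheta}\right\}.
\end{equation}
To lowest order in the absorption we may use the $H$ and $L$ of the circular
vortex. They do not mix the two harmonics, and $L$, hence $\Omega$, is positive
on the first and negative on the second. Equation (\ref{ANOMALY}) then fixes
each polarization separately,
\begin{equation}
\int_{0^+}^\Lambda d\omega\;\omega\,{\rm Re}\,\sigma_\pm
=\frac{\pi e^2n_vv_0^2}{2}\;\frac{N\pm1}{4}\,
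\bigl[\beta\pm(N\mp1)\alpha\bigr]^2 .
\label{WARP}
\end{equation}
The first factor is the strength of the transition at fixed gap. For $N=6$ and
$\beta=0$ the fractions restored are $175\alpha^2/4$ and $245\alpha^2/4$. The
core absorbs both helicities, through modes of angular momentum $N+1$ and $N-1$
in magnitude.

The second way is to have two circular sheets with different masses. Let their
densities $n_i$ and masses $m_i$ be negative for holes. Then
$A_k=2\pi^2\sum n_i$, $D=2\pi^2\sum n_i/m_i$ and $A_v=2\pi^2\sum n_i/m_i^2$, so
\begin{equation}
S_1=\pi^2e^2n_v\,\frac{n_1n_2}{n_1+n_2}
\left(\frac1{m_1}-\frac1{m_2}\right)^2 .
\label{TWOBAND}
\end{equation}
At $T=0$ the channel $\mu-\nu=1$ contains one pair from each band, with energy
difference $\omega_i$ of the same sign as $n_i$. In an orthonormal basis the zero
mode has components proportional to $\omega_i|n_i/\omega_i|^{1/2}$. Only the
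direction orthogonal to it is left, and $H$ has some eigenvalue
$0<\kappa_1\le\kappa$ there. Evaluating $L$ in that direction gives
\begin{equation}
{\rm Re}\,\sigma_+=\frac{S_1}{\Omega_1}\,\delta(\omega-\Omega_1),\qquad
\Omega_1=\kappa_1\,\frac{\omega_1\omega_2\,(n_1+n_2)}{n_1\omega_1+n_2\omega_2}.
\end{equation}
A negative $\Omega_1$ means absorption in $\sigma_-$. In this mode the bound
states of the two bands move against each other. A rigid gap would give
$\kappa_1=1$, but deformation changes only the frequency and leaves $S_1$ as it
is. The mode is dark when $m_1=m_2$, however different the two gaps may be. A
free vortex with one electron and one hole pocket thus has a single line, with the
helicity of the minority carrier, where a fixed gap would give one line of each
helicity.

These results hold within mean field theory. The neglected terms are of order
$\Delta_0/E_F$ relative to the fixed gap strength, up to logarithms, or are
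exponentially small in $\Delta_0/T$. Their size was established by the usual
quasiclassical power counting, not by a rigorous bound. Individual line positions
require the matrix $H$, which we have not computed. Gap nodes, open orbits, exact
compensation and pinning are not covered. The films of Ref.~\cite{ROOM} are pinned
and have a large $\Delta_0/E_F$, so (\ref{TWOBAND}) should not be applied to them
quantitatively. A direct test would be the integrated dichroism of a clean crystal
whose pinning frequency is well below $\omega_0$. Equation (\ref{SUMRULE}) predicts
it from the measured Fermi surface with no adjustable parameter.

\end{document}
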